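\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\numberwithin{equation}{section}

\title[The threshold for exact approximation order]{A short proof of the Baker--Ward threshold for sets of exact approximation order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E(\Psi,\omega)$ be the set of real $x$ for which $|x-p/q|\leq\Psi(q)$ has infinitely many solutions, while $|x-p/q|<(1-\omega(q))\Psi(q)$ has only finitely many. Baker and Ward gave conditions under which this set is uncountable, calculated its Hausdorff dimension, and found a threshold for $\omega$ below which it is empty. We give a short proof of these results that uses neither continued fractions nor a mass distribution. The proof also yields two improvements:
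\begin{itemize}
\item The dimension formula does not require $\sum q\Psi(q)$ to converge.
\item The constant in the threshold is exactly $1$. For example, if $\Psi(q)=q^{-\tau}$ with $\tau\in\N_{\geq3}$ and $\omega(q)=Cq^{-\tau(\tau-1)}$, then $E(\Psi,\omega)$ is empty for $C<1$, at most countable for $C=1$, and of dimension $2/\tau^2$ for $C>1$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in Diophantine approximation is to find real numbers whose rational approximations have a prescribed quality. For a non-increasing function $\Psi:(0,\infty)\to(0,\infty)$, write $W(\Psi)$ for the set of $x\in\R$ such that
$$\left|x-\frac pq\right|\leq\Psi(q)$$
for infinitely many $(p,q)\in\Z\times\N$. The numbers of exact approximation order $\Psi$ form the set
$$E(\Psi)=W(\Psi)\setminus\bigcup_{0<c<1}W(c\Psi).$$
Suppose that $\Psi(q)=o(q^{-2})$. Jarn\'ik \cite{Jar} proved that $E(\Psi)$ is non-empty. The equality $\dim_HE(\Psi)=\dim_HW(\Psi)$ of Hausdorff dimensions is due to Bugeaud \cite{Bug} under extra hypotheses, and to Bugeaud and Moreira \cite{BugMor} in general. See \cite{TTWW} for the Hausdorff measure of $E(\Psi)$, and \cite{BanSax,HLW} for higher dimensions.

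\subsection{Exactness with a prescribed error}
Let $\omega:(0,\infty)\to(0,1)$ tend to zero at infinity. Baker and Ward \cite{BW} introduced the set $E(\Psi,\omega)$ of those $x\in W(\Psi)$ that satisfy
$$\left|x-\frac pq\right|\geq(1-\omega(q))\Psi(q)$$
for all $p\in\Z$ and all sufficiently large $q\in\N$. The fractions in these definitions need not be reduced. A symmetric variant had been studied earlier, see Akhunzhanov \cite{Akh}, and the case $\Psi(q)=cq^{-2}$ has since been considered by Gayfulin and Pitcyn \cite{GayPit}. The natural cover of $E(\Psi,\omega)$ bounds its dimension from above by
$$s(\Psi,\omega):=\inf\left\{s\geq0:\sum_{q=1}^\infty q(\Psi(q)\omega(q))^s<\infty\right\}.$$
Two questions are addressed in \cite{BW}.
\begin{itemize}
\item[Q1.] How quickly can $\omega$ decay before $E(\Psi,\omega)$ becomes empty?
\item[Q2.] When is the dimension of $E(\Psi,\omega)$ equal to $s(\Psi,\omega)$?
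\end{itemize}
The purpose of this paper is to obtain the answers given there by a much shorter argument. We work under the assumption
\begin{equation}\label{eq:standing}
q\mapsto q\Psi(q)\text{ is non-increasing and }\lim_{q\to\infty}q^2\Psi(q)=\lim_{q\to\infty}\omega(q)=0.
\end{equation}
As in \cite{BW}, the \emph{square divisibility condition} means that $1/\Psi(q)$ is an integer multiple of $q^2$ for each $q\in\N$. Our positive results hold under either of the following conditions.
\begin{itemize}
\item[(A)] For all sufficiently large $q\in\N$,
$$\omega(q)\geq\frac{6}{\Psi(q)}\Psi\left(\frac1{2q\Psi(q)}\right).$$
\item[(B)] $\Psi$ satisfies the square divisibility condition, and there is $C>1$ such that for all sufficiently large $q\in\N$,
$$\omega(q)\geq\frac{C}{\Psi(q)}\Psi\left(\frac1{\Psi(q)}\right).$$
\end{itemize}

\subsection{Main results: Q1}

\begin{thm}\label{thm:uncountable}
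Let $\Psi$ and $\omega$ satisfy \eqref{eq:standing} and either \textup{(A)} or \textup{(B)}. Then $E(\Psi,\omega)$ is uncountable.
\end{thm}

The next theorem describes the other side of the threshold. It shows that the requirement $C>1$ in (B) cannot be relaxed.

\begin{thm}\label{thm:empty}
Let $\Psi$ and $\omega$ satisfy \eqref{eq:standing}, and let $\Psi$ satisfy the square divisibility condition.
\begin{enumerate}
\item $E(\Psi,\omega)$ is empty if, for all sufficiently large $q\in\N$,
$$\omega(q)<\frac{1-\omega(1/\Psi(q))}{\Psi(q)}\Psi\left(\frac1{\Psi(q)}\right).$$
In particular, the numerator $1-\omega(1/\Psi(q))$ may be replaced by any constant in $(0,1)$.
\item $E(\Psi,\omega)$ is at most countable if, for all sufficiently large $q\in\N$,
$$\omega(q)\leq\frac{1}{\Psi(q)}\Psi\left(\frac1{\Psi(q)}\right).$$
\end{enumerate}
\end{thm}

Statement (1) is \cite[Theorem 1.5(1)]{BW}, and a similar result was found independently by Pitcyn and Moshchevitin \cite{PitMos}. Its proof in \cite{BW} is already short, and we reproduce the argument. Statement (2) comes from iterating it.

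\subsection{Main results: Q2}

\begin{thm}\label{thm:main}
Let $\Psi$ and $\omega$ satisfy \eqref{eq:standing} and either \textup{(A)} or \textup{(B)}. If $q\mapsto\Psi(q)\omega(q)$ is eventually non-increasing, then
$$\dim_HE(\Psi,\omega)=s(\Psi,\omega).$$
\end{thm}

\begin{rem}
Theorem \ref{thm:uncountable} contains Theorems 1.1 and 1.5(2) of \cite{BW}, and Theorem \ref{thm:main} contains Theorems 1.10 and 1.11 of \cite{BW}. In those statements $q^2\Psi(q)$ is non-increasing. It tends to zero, either by hypothesis or because $\sum q\Psi(q)$ is assumed to converge, so \eqref{eq:standing} holds. The lower bound imposed on $\omega$ is either (A) with $45$ in place of $6$ or, under the square divisibility condition,
$$\omega(q)\geq\frac{45}{16\Psi(q)}\Psi\left(\frac1{8\Psi(q)}\right),$$
which implies (B) with $C=45/16$. Finally, the dimension statements in \cite{BW} assume that $q^2\Psi(q)\omega(q)$ is non-increasing, and then so is $\Psi(q)\omega(q)$.
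\end{rem}

For power functions, Theorems \ref{thm:empty} and \ref{thm:main} read as follows. In \cite[Corollary 1.12]{BW} the dimension in (2) was obtained for $C>\frac{45}{16}8^\tau$.

\begin{cor}
Let $\Psi(q)=q^{-\tau}$ with $\tau\in\N_{\geq3}$.
\begin{enumerate}
\item If $\omega(q)=q^{-\tau'}$ for large $q$, where $0<\tau'<\tau(\tau-1)$, then $E(\Psi,\omega)$ has Hausdorff dimension $2/(\tau+\tau')$.
\item If $\omega(q)=Cq^{-\tau(\tau-1)}$ for large $q$, then $E(\Psi,\omega)$ is empty for $0<C<1$, at most countable for $C=1$, and of Hausdorff dimension $2/\tau^2$ for $C>1$.
\end{enumerate}
\end{cor}

To our knowledge, the only earlier proofs of the uncountability and dimension theorems of \cite{BW} are the original ones. They describe the interval
$$(1-\omega(q))\Psi(q)\leq x-\frac pq\leq\Psi(q)$$
in terms of continued fractions by two long case analyses \cite[Lemmas 4.5 and 4.12]{BW}, and then build separate Cantor sets for cardinality and for dimension. We only look for \emph{one} suitable badly approximable point in such an interval. Dirichlet's theorem, applied to that point, supplies the next interval. For the dimension we fix a small cover in advance and steer the construction away from it, so there are no rationals to count and no measure to estimate.

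Several ingredients are borrowed. Lemma \ref{lem:selection} combines Schmidt's strategy for producing badly approximable numbers \cite{Sch} with the potential function method of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}. The use of that method to avoid a set of small dimension, and so to bound dimension from below, appears in \cite[Proposition 4.5 and Theorem 4.6]{BHNS}. Alternating badly approximable stretches with single good approximations is also the scheme of \cite{Jar,BugMor} and, in the language of games, of \cite{HusSim}. In Lemma \ref{lem:window}, Case (A) rests on the observation in \cite[Remark 1.4]{BW}. The substitution in Case (B) is an arithmetic form of the folding lemma for continued fractions \cite{PooSha}, which enters \cite{BW} through Lemma 4.8 there.

Section \ref{sec:prelim} contains two lemmas on badly approximable numbers. Theorem \ref{thm:empty} is proved in Section \ref{sec:empty}. Section \ref{sec:technical} gives the construction, from which Theorems \ref{thm:uncountable} and \ref{thm:main} are deduced in Section \ref{sec:proofs}.

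\medskip
\noindent\textbf{Notation.} We put
$$\delta(q)=\Psi(q)\omega(q).$$
Intervals are bounded and have positive length, $|I|$ is the length of $I$, and $B(y,r)=(y-r,y+r)$. The notation $f\ll g$ means $f=O(g)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Badly approximable numbers}
The only result that we use without proof is Dirichlet's theorem: for all $y\in\R$ and $Q\in\N$ there is a reduced fraction $p/q$ with $1\leq q\leq Q$ and $|y-p/q|\leq1/(qQ)$.

A number $y$ is \emph{badly approximable with constant} $\gamma\in(0,1)$ if $|y-u/v|\geq\gamma v^{-2}$ for all $(u,v)\in\Z\times\N$. Its good approximations inherit a version of this property.

\begin{lem}\label{lem:inherit}
Let $y$ be badly approximable with constant $\gamma$, and let $|y-p/q|\leq q^{-2}$. Then
$$\left|\frac pq-\frac uv\right|\geq\frac{\gamma}{2v^2}\quad\text{for every fraction }\frac uv\neq\frac pq.$$
\end{lem}

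\begin{proof}
We may take $q,v>0$. The distance $D=|p/q-u/v|$ is at least $1/(qv)$, which is enough if $v\geq q$. If $v<q$, then $|y-p/q|\leq q^{-2}\leq D$, and so $\gamma v^{-2}\leq|y-u/v|\leq2D$.
\end{proof}

\subsection{Avoiding a cover}\label{sec:weights}
Fix $0<s<t<1$ and an integer $b\geq6$ so large that
\begin{equation}\label{eq:b}
\frac2{b-5}\leq b^{-t}.
\end{equation}
Let $\cU$ be a countable, possibly empty, family of open intervals. The \emph{weight} of a set $X\subset\R$ is
$$\Phi(X)=\sum_{U\in\cU:\ U\cap X\neq\emptyset}|U|^s.$$
We call an open interval $I$ \emph{light} if $\Phi(I)<\big(|I|/(6b)\big)^s$.

\begin{lem}\label{lem:selection}
Every light interval $I$ contains a point $y$ such that
\begin{equation}\label{eq:far}
\left|y-\frac uv\right|\geq\min\left\{\frac{|I|}6,\frac1{b^2v^2}\right\}\quad\text{for all }(u,v)\in\Z\times\N
\end{equation}
and
\begin{equation}\label{eq:decay}
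\Phi(B(y,r))\ll r^t\quad\text{as }r\to0.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell_0=|I|$ and $\ell_n=|I|/(6b^{n-1})$ for $n\geq1$. We choose nested closed intervals $I_n$ of length $\ell_n$, starting from $I_0=\overline I$. Cut $I_n$ into closed pieces of length $\ell_{n+1}$. There are six pieces if $n=0$, and $b$ otherwise. Distinct rationals $u/v$ with $v^2\ell_n<1$ are more than $\ell_n$ apart, so at most one of them lies in $I_n$. If there is one, discard a piece containing it and the neighbours of that piece. Discard also the first and last pieces. At most five pieces have been discarded, and we let $I_{n+1}$ be a remaining piece of least weight.

Let $y\in I$ be the common point of the $I_n$. For every $n\geq0$ we have $B(y,\ell_{n+1})\subset I_n$, and
$$|y-u/v|\geq\ell_{n+1}\quad\text{whenever }v^2\ell_n<1.$$
Given $(u,v)$, apply this with the least $n$ for which $v^2\ell_n<1$. If $n=0$ then $\ell_{n+1}=|I|/6$, and otherwise $\ell_{n+1}\geq b^{-2}\ell_{n-1}\geq b^{-2}v^{-2}$. This proves \eqref{eq:far}.

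Since $I$ is light, $\Phi(I_1)<\ell_2^s$. Suppose that $\Phi(I_n)<\ell_{n+1}^s$ for some $n\geq1$. Then each $U\in\cU$ that meets $I_n$ is shorter than a piece of $I_n$, so it meets at most two pieces. The weights of the pieces therefore sum to at most $2\Phi(I_n)$, and
$$\Phi(I_{n+1})\leq\frac2{b-5}\Phi(I_n)\leq b^{-t}\Phi(I_n)<\ell_{n+2}^s.$$
By induction this holds for all $n\geq1$, whence $\Phi(I_n)\ll b^{-nt}$. If $\ell_{n+2}<r\leq\ell_{n+1}$, then $\Phi(B(y,r))\leq\Phi(I_n)\ll r^t$, which is \eqref{eq:decay}.
\end{proof}

\section{Proof of the empty and countable statements}\label{sec:empty}

\begin{proof}[Proof of Theorem \ref{thm:empty}]
Let $x\in E(\Psi,\omega)$. Choose $(p,q)$ with $|x-p/q|\leq\Psi(q)$, where $q\geq2$ is so large that the hypothesis on $\omega$ and the lower bound in the definition of $E(\Psi,\omega)$ hold for all denominators from $q$ onwards. Let $\epsilon=\pm1$ be the sign of $x-p/q$. The integer $q_1=1/\Psi(q)$ is a multiple of $q^2$, so $q_1>q$ and $p/q+\epsilon\Psi(q)=p_1/q_1$ for some $p_1\in\Z$. Since $\Psi(q)-\delta(q)\leq|x-p/q|\leq\Psi(q)$, we have
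\begin{equation}\label{eq:next}
(1-\omega(q_1))\Psi(q_1)\leq\left|x-\frac{p_1}{q_1}\right|=-\epsilon\left(x-\frac{p_1}{q_1}\right)\leq\delta(q).
\end{equation}
This contradicts the hypothesis of (1).

Under the hypothesis of (2) we have $\delta(q)\leq\Psi(q_1)$. By \eqref{eq:next} we can then repeat the argument with $(p_1,q_1,-\epsilon)$ in place of $(p,q,\epsilon)$. Continuing in this way gives
$$x=\frac pq+\epsilon\left(\frac1{q_1}-\frac1{q_2}+\frac1{q_3}-\cdots\right),\qquad q_{n+1}=\frac1{\Psi(q_n)}.$$
Thus $x$ is determined by $(p,q,\epsilon)$, and there are countably many such triples.
\end{proof}

\section{Technical results}\label{sec:technical}

In this section $\Psi$ and $\omega$ satisfy \eqref{eq:standing} and one of (A) and (B), which we fix. We keep $s,t,b$ and $\cU$ as in Section \ref{sec:weights}. Choose $v_0\in\N$ such that $\Psi(v)\leq b^{-2}v^{-2}$ for all $v\geq v_0$.

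\subsection{Gaps and windows}
The sets to be avoided are the closed intervals
$$G(u,v)=\left\{x:\left|x-\frac uv\right|\leq\Psi(v)-\delta(v)\right\},\qquad u,v\in\Z,\quad v\geq v_0,$$
which we call \emph{gaps}. An open interval $I$ is \emph{clear} if $\Psi(v)\leq|I|/6$ for every gap $G(u,v)$ that meets $I$. A point is \emph{good} if it is badly approximable, lies in no gap, and satisfies \eqref{eq:decay}.

\begin{lem}\label{lem:good}
Every light and clear interval $I$ contains a good point.
\end{lem}

\begin{proof}
The point $y$ given by Lemma \ref{lem:selection} satisfies \eqref{eq:decay}, and it is badly approximable by \eqref{eq:far}. If $G(u,v)$ meets $I$, then \eqref{eq:far} gives $|y-u/v|\geq\Psi(v)$, so $y\notin G(u,v)$.
\end{proof}

Put $\theta=1$ under (A), and $\theta=1-1/C$ under (B). The \emph{window} of a reduced fraction $p/q$ is the open interval
$$J(p/q)=\left(\frac pq+\Psi(q)-\delta(q),\ \frac pq+\Psi(q)-(1-\theta)\delta(q)\right),$$
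of length $\theta\delta(q)$. The next lemma is the only place where (A) and (B) are used.

\begin{lem}\label{lem:window}
Let $y$ be a good point. If $p/q$ is reduced, $|y-p/q|\leq q^{-2}$, and $q$ is sufficiently large in terms of $y$, then $J(p/q)$ is clear.
\end{lem}

\begin{proof}
Let $y$ be badly approximable with constant $\gamma$, and write $J=J(p/q)$. For large $q$ we have $J\subset B(y,2q^{-2})$. For each $V$, the union of the gaps with $v\leq V$ is a closed set that misses $y$, so it misses $J$ once $q$ is large. Since $v^2\Psi(v)\to0$, we may therefore assume that every gap $G(u,v)$ meeting $J$ satisfies
\begin{equation}\label{eq:small}
\Psi(v)\leq\frac{\theta\gamma}{48v^2}.
\end{equation}
We also assume that $\omega(q)\leq1/2$ and that the inequality in (A) or (B) holds at $q$. Fix a gap $G(u,v)$ that meets $J$. We must show that $\Psi(v)\leq\theta\delta(q)/6$.

If $u/v=p/q$, then either $v=q$, or $v\geq2q$ and $\Psi(v)\leq\Psi(q)/2$. In both cases the gap has radius at most $\Psi(q)-\delta(q)$, so it misses $J$. Hence the integer $k=qu-pv$ is non-zero. By Lemma \ref{lem:inherit} and \eqref{eq:small}, the distance $D=|u/v-p/q|=|k|/(qv)$ is at least $2\Psi(v)$. As the gap meets $J$, we have $D\leq\Psi(q)+\Psi(v)\leq\Psi(q)+D/2$. It follows that
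\begin{equation}\label{eq:k}
1\leq|k|\leq2qv\Psi(q).
\end{equation}

\noindent\textbf{Case (A).} By \eqref{eq:k} we have $v\geq1/(2q\Psi(q))$. Since $\Psi$ is non-increasing, (A) gives $\Psi(v)\leq\delta(q)/6$, as required.

\medskip
\noindent\textbf{Case (B).} Write $1/\Psi(q)=aq^2$ with $a\in\N$, and let
$$\xi=\frac pq+\Psi(q)=\frac{apq+1}{aq^2}.$$
This fraction is reduced because $apq+1$ is coprime to $aq$. Note that $J=(\xi-\delta(q),\xi-\delta(q)/C)$. If $u/v=\xi$, then $v\geq1/\Psi(q)$, so $\Psi(v)\leq\delta(q)/C$ by (B), and the gap misses $J$. Hence $u/v\neq\xi$.

Put $u'=u-akp$ and $v'=v-akq$. Then
$$\xi-\frac uv=\frac1{aq^2}-\frac k{qv}=\frac{v'\Psi(q)}v\qquad\text{and}\qquad qu'-pv'=k.$$
The first identity shows that $v'\neq0$, and the second that $u'/v'\neq p/q$. Applying Lemma \ref{lem:inherit} to $u'/v'$ gives $|k|/(q|v'|)\geq\gamma/(2|v'|^2)$, that is, $|v'|\geq\gamma q/(2|k|)$. Together with \eqref{eq:k}, this yields
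$$\left|\xi-\frac uv\right|\geq\frac{\gamma q\Psi(q)}{2|k|v}\geq\frac\gamma{4v^2}.$$
On the other hand, $|\xi-u/v|\leq\delta(q)+\Psi(v)$ because the gap meets $J$. By \eqref{eq:small} we deduce first that $\delta(q)\geq\gamma/(8v^2)$, and then that $\Psi(v)\leq\theta\delta(q)/6$.
\end{proof}

\subsection{Construction of points by induction}

\begin{prop}\label{prop:construction}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\cU$ is empty;
\item[(ii)] the interval $(0,1)$ is light, $\delta$ is eventually non-increasing, and the sequence $(Q^{2t}\delta(Q)^s)_{Q\in\N}$ is unbounded.
\end{itemize}
Then uncountably many points of $E(\Psi,\omega)$ lie in no member of $\cU$.
\end{prop}

\begin{proof}
We first show that if $I$ is light and clear and $z\in\R$, then there are light and clear windows $J(p/q)$, with $q$ arbitrarily large, whose closures lie in $I\setminus\{z\}$.

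By Lemma \ref{lem:good} there is a good point $y\in I$, badly approximable with constant $\gamma$, say. For each $Q\in\N$, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\leq Q$ and
$$\frac\gamma{q^2}\leq\left|y-\frac pq\right|\leq\frac1{qQ}\leq\frac1{q^2}.$$
In particular $\gamma Q\leq q\leq Q$. For large $Q$ the window $J=J(p/q)$ is clear by Lemma \ref{lem:window}. We also have $\Psi(q)<\gamma q^{-2}$ for large $Q$, and therefore
$$\overline J\subset B(y,2q^{-2})\setminus\{y\}\subset I\setminus\{z\}.$$
In case (i) every open interval is light. In case (ii), \eqref{eq:decay} gives
$$\frac{\Phi(J)}{|J|^s}\ll\frac{1}{q^{2t}\delta(q)^s}\ll\frac1{Q^{2t}\delta(Q)^s},$$
with constants independent of $Q$. So $J$ is light for infinitely many $Q$, which proves our claim.

Now let $z_1,z_2,\ldots$ be any sequence of real numbers. The interval $J_0=(0,1)$ is light, and it is clear because $\Psi(v)\leq b^{-2}<1/6$ for $v\geq v_0$. By the claim, we can choose light and clear windows $J_n=J(p_n/q_n)$ with
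$$q_n\geq n\quad\text{and}\quad\overline{J_n}\subset J_{n-1}\setminus\{z_n\}\qquad(n\geq1).$$
These intervals shrink to a point $x$, which belongs to each of them and differs from every $z_n$. Since $|x-p_n/q_n|<\Psi(q_n)$ for all $n$, we have $x\in W(\Psi)$.

Each $J_n$ contains a good point, so $x$ is a limit of good points. These lie in no gap, and hence
$$\left|x-\frac uv\right|\geq(1-\omega(v))\Psi(v)\quad\text{for all integers }u\text{ and }v\geq v_0.$$
Thus $x\in E(\Psi,\omega)$. A good point $y$ also lies in no $U\in\cU$, since otherwise $\Phi(B(y,r))\geq|U|^s$ for all $r>0$, contrary to \eqref{eq:decay}. The members of $\cU$ are open, so $x$ lies in none of them. As the sequence $(z_n)$ was arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:uncountable} and Theorem \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:uncountable}]
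Take any $s,t,b$ as in Section \ref{sec:weights}, and apply Proposition \ref{prop:construction} with $\cU=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $s_0=s(\Psi,\omega)$. For each $q$, the points $x\in[0,1]$ that satisfy $\Psi(q)-\delta(q)\leq|x-p/q|\leq\Psi(q)$ for some $p$ are covered by $O(q)$ intervals of length $\delta(q)$. Every point of $E(\Psi,\omega)\cap[0,1]$ is covered in this way for infinitely many $q$, and $E(\Psi,\omega)$ is invariant under integer translations. Hence $\dim_HE(\Psi,\omega)\leq s_0$.

For the lower bound we may assume that $s_0>0$. Note that $s_0\leq1$, because $\delta(q)\ll q^{-2}$. Let $0<s<s_0$ and choose $t$ with $s/s_0<t<1$, so that $s<t$. Choose $b\geq6$ satisfying \eqref{eq:b}. If $Q^{2t}\delta(Q)^s$ were bounded, then for every $\sigma>s/t$ we would have
$$\sum_{q=1}^\infty q\delta(q)^\sigma\ll\sum_{q=1}^\infty q^{1-2t\sigma/s}<\infty,$$
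which is impossible because $s/t<s_0$. So this sequence is unbounded.

Suppose that $\dim_HE(\Psi,\omega)<s$. Then $E(\Psi,\omega)$ has a countable cover $\cU$ by open intervals with $\sum_{U\in\cU}|U|^s<(6b)^{-s}$. For this family $(0,1)$ is light, so Proposition \ref{prop:construction} provides a point of $E(\Psi,\omega)$ that is not covered. This contradiction shows that $\dim_HE(\Psi,\omega)\geq s$. Letting $s\to s_0$ completes the proof.
\end{proof}

\begin{rem}
We can also recover \cite[Theorem 1.9]{BW}, which states that for any $\omega$ and any $\tau>2$ there is a non-increasing $\Psi$ with $-\log\Psi(q)/\log q\to\tau$ and $E(\Psi,\omega)\neq\emptyset$. Let $\psi(q)=q^{-\tau}$ and $\omega_0(q)=1/\log(q+3)$. This pair satisfies \eqref{eq:standing} and (A), so there is an irrational $x\in E(\psi,\omega_0)$. Put $d(v)=\min_{u\in\Z}|x-u/v|$ and
$$\Psi(q)=\min\big(\{\psi(q)\}\cup\{d(v):v\in\N,\ v\leq q\}\big).$$
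Then $\Psi$ is non-increasing, and $\psi\ll\Psi\leq\psi$ because $d(v)\gg\psi(v)$. We have $d(v)\geq\Psi(v)$ for all $v\in\N$. Equality holds whenever $v$ minimises $d$ on $\{1,\ldots,q\}$ for some $q$ with $d(q)\leq\psi(q)$, and there are infinitely many such $v$. Hence $x\in E(\Psi,\omega)$ for every $\omega$.
\end{rem}

\end{document}
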